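\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[top=1.25in, bottom=1.25in, left=1.0in, right=1.0in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{BrooksTheorem}{Brooks' Theorem}
\newtheorem*{RabernTheorem}{Rabern's Theorem}
\newtheorem*{MainTheorem}{Main Theorem}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\theoremstyle{remark}
\newtheorem*{observation}{Observation}

\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}}

\title{A short proof of Rabern's improvement on Brooks' Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Rabern's theorem that $\chi \leq \max\{\omega, \Delta_2, \frac56(\Delta+1)\}$ whenever $\Delta \geq 3$. Here $\Delta_2$ is the maximum, over all edges, of the smaller of the degrees of the two ends. The proof assumes no coloring theorem, not even Brooks' Theorem, and it gives the stronger bound $\chi \leq \max\{\omega, \Delta_2, \lceil\frac23\Delta\rceil + 1\}$, whose last term is best possible.
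\end{abstract}
\maketitle

\section{Introduction}
The chromatic number $\chi$, clique number $\omega$ and maximum degree $\Delta$ of a finite simple graph are related by the following classical result \cite{Brooks}.

\begin{BrooksTheorem}
If $\Delta \geq 3$, then $\chi \leq \max\{\omega, \Delta\}$.
\end{BrooksTheorem}

Stacho \cite{Stacho} showed that $\chi \leq \Delta_2 + 1$, where
\[\Delta_2(G) = \max_{xy \in E(G)} \min\{d(x), d(y)\}\]
and $\Delta_2 = 0$ for edgeless graphs. One cannot simply put $\Delta_2$ in place of $\Delta$ in Brooks' Theorem, but Rabern \cite{Rabern} proved that one can at the price of a third term.

\begin{RabernTheorem}
If $\Delta \geq 3$, then $\chi \leq \max\left\{\omega, \Delta_2, \frac56(\Delta+1)\right\}$.
\end{RabernTheorem}

We prove the following from first principles.

\begin{MainTheorem}
For every graph,
\[\chi \leq \max\left\{\omega, \Delta_2, \ceil{\tfrac23\Delta} + 1\right\}.\]
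\end{MainTheorem}

This contains Rabern's Theorem. For $\Delta \in \{3,4\}$ the last term equals $\Delta$, which is less than $\frac56(\Delta+1)$, and for $\Delta \geq 5$ it is at most $\frac13(2\Delta+5) \leq \frac56(\Delta+1)$.

The proof in \cite{Rabern} follows Mozhan \cite{Mozhan}. It divides the colors into groups and analyzes an algorithm that passes an uncolored vertex from group to group until it returns to a clique visited earlier. It uses Brooks' Theorem, and it takes the case $\chi = \Delta$ from a separate paper \cite{DeltaCritical}, where odd cycles need further arguments. Kostochka, Rabern and Stiebitz \cite{KRS} strengthened these results. The simplest earlier proof we know is Rabern's later one \cite{Partitioning}, which reaches the constant $\frac34$ and also allows small cliques among the vertices of large degree. It combines Brooks' Theorem with a partition theorem, proved by running an algorithm of Catlin \cite{Catlin} to its first return and comparing the partitions at several different times. For $\chi = \Delta$, Kostochka and Yancey \cite{KY} gave another proof, based on their lower bound for the number of edges in a critical graph.

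We keep Mozhan's groups, but need no algorithm and no first return. The new ingredient is a tie-break: we make the colors on the vertices of large degree as small as possible. This forces the uncolored vertex to have a neighbor of minimum degree in every group, even in a group of just two colors. The clique we need is then found at the end of a longest path. The other ingredients are known. Lemma \ref{GallaiLemma}, with the idea of shifting colors around a cycle, is due to Gallai \cite{Gallai}, and Lemma \ref{MozhanLemma} is the elementary half of Mozhan's lemma as presented in \cite{Rabern}; we prove both. Zaj\k{a}c \cite{Zajac} used the end of a maximal path to prove Brooks' Theorem. Steps 3 and 4 below adapt arguments from \cite{Rabern, Partitioning}.

The better constant also answers a question from \cite{Rabern} about the following parameters.

\begin{defn}
For $0 < \epsilon \leq 1$, let $\Delta_\epsilon(G)$ be the maximum of $\floor{(1-\epsilon)d(x) + \epsilon d(y)}$ over the edges $xy$ of $G$ with $d(x) \leq d(y)$.
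\end{defn}

\begin{thm}\label{Threshold}
Let $0 < \epsilon \leq 1$. The least integer $t_\epsilon$ such that $\Delta_\epsilon \geq t_\epsilon$ implies $\chi \leq \max\{\omega, \Delta_\epsilon\}$ is $2\ceil{1/\epsilon} + 1$.
\end{thm}

The lower bound on $t_\epsilon$ is from \cite{Rabern}. The case $\epsilon = 1$ is Brooks' Theorem, and the case $\epsilon = \frac12$ is its Ore-degree version \cite{KK, DeltaCritical}. Theorem \ref{Threshold} and the sharpness of the Main Theorem are proved in the final section.

\section{Passing to a critical graph}
A graph is \emph{vertex critical} if deleting any vertex lowers its chromatic number. Every graph with $\chi = k+1$ has a vertex critical induced subgraph with $\chi = k+1$, and all degrees in such a subgraph are at least $k$.

\begin{defn}
In a vertex critical graph with $\chi = k+1$, the vertices of degree $k$ are \emph{low} and the others are \emph{high}.
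\end{defn}

Two adjacent high vertices would give $\Delta_2 \geq k+1$. So the following is all we need to know about $\Delta_2$.

\begin{observation}
If $\chi(G) > \Delta_2(G)$ and $G'$ is a vertex critical subgraph of $G$ with $\chi(G') = \chi(G)$, then the high vertices of $G'$ form an independent set in $G'$.
\end{observation}

\section{Proving the bound}
In the definitions and lemmas of this section, $G$ is a vertex critical graph with $\chi(G) = k+1$.

\begin{defn}
A \emph{near-coloring} with \emph{hole} $x$ is a proper coloring of $G - x$ with the colors $1, \ldots, k$. If $y$ is the only neighbor of $x$ with its color, we can \emph{slide} the hole to $y$ by giving that color to $x$ and uncoloring $y$. The result is again a near-coloring.
\end{defn}

Every vertex is the hole of some near-coloring. Since $G$ is not $k$-colorable, the hole always has a neighbor of every color. Thus a low hole has exactly one neighbor of each color, and can slide to any of them.

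\begin{lem}[Gallai]\label{GallaiLemma}
If a cycle of low vertices has a chord, then its vertices form a clique.
\end{lem}
\begin{proof}
Let $C = xv_1 \cdots v_n$ be any cycle of low vertices through the hole $x$. Sliding the hole once around $C$ \emph{rotates} the colors on $v_1, \ldots, v_n$ from $(c_1, \ldots, c_n)$ to $(c_2, \ldots, c_n, c_1)$. Repeated rotation brings any color on $C$ to $v_1$. Since $x$ has just one neighbor of each color,
\begin{equation}\label{offcycle}
\text{no neighbor of $x$ outside $C$ has a color that appears on $C$.}
\end{equation}

Now let $C$ have a chord $xv_j$, and take a near-coloring with hole $x$. Suppose two vertices of $C$ have the same color. After rotating, we may assume that they are $v_1$ and $v_i$, where $i > 1$. Then $i < j$, by \eqref{offcycle} for the cycle $xv_j \cdots v_n$. One more rotation puts this color on $v_n$ and $v_{i-1}$, contrary to \eqref{offcycle} for the cycle $xv_1 \cdots v_j$.

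So the colors on $C$ are distinct, and they stay distinct as the hole slides along $C$. At each position the hole has a neighbor of each of these colors, and by \eqref{offcycle} that neighbor lies on $C$. Hence every vertex of $C$ is adjacent to all the others.
\end{proof}

\begin{defn}
Fix a partition of the $k$ colors into \emph{groups}. A near-coloring is \emph{minimal} if, among all near-colorings with any hole, it has the fewest edges whose two ends have colors in the same group. Given a near-coloring and a group $R$, let $G_R$ be the subgraph induced by the hole and the vertices with colors in $R$.
\end{defn}

The hole has degree at least $|R|$ in each $G_R$, and a low hole has degree exactly $|R|$.

\begin{lem}[Mozhan]\label{MozhanLemma}
Suppose the hole $x$ of a minimal near-coloring has degree $|R|$ in $G_R$. Then the hole can slide along any path in $G_R$ starting at $x$, the near-coloring stays minimal, and every vertex of the path has degree $|R|$ in $G_R$.
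\end{lem}
\begin{proof}
The hole has exactly one neighbor of each color in $R$, so it can slide to the next vertex $y$ of the path. This leaves $G_R$ unchanged, and changes the number of edges being minimized by $|R| - d_{G_R}(y)$. Hence $d_{G_R}(y) \leq |R|$. As $y$ is now the hole, equality holds, so the new near-coloring is minimal. Repeat from $y$.
\end{proof}

\begin{thm}\label{Critical}
Let $G$ be a vertex critical graph with $\chi(G) = k+1$ and $\Delta(G) = k+p$. If $k \geq 2p+3$ and the high vertices form an independent set, then $G = K_{k+1}$.
\end{thm}
\begin{proof}
Divide the colors into $p+1$ groups, each of size at least two, and take a minimal near-coloring. The hole has at most $k+p$ neighbors, so it has degree exactly $|R|$ in some $G_R$. If it is high, then its neighbors are low, and Lemma \ref{MozhanLemma} lets us slide it to one of them. So there are minimal near-colorings with a low hole. Among these, call \emph{good} the ones that minimize the sum of the colors on the high vertices. By Lemma \ref{MozhanLemma}, sliding the hole to a low neighbor keeps a near-coloring good.

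\step{1}{In a good near-coloring, the hole has at most $p+1$ high neighbors, and every group contains the color of a low neighbor of the hole.}

It suffices to show that each high neighbor $a$ of the hole has the smallest color $c$ of its group. If it does not, use Lemma \ref{MozhanLemma} to slide the hole to $a$, and then to the neighbor of $a$ colored $c$, which is low. This lowers the color of $a$ and recolors no other high vertex, a contradiction.

\step{2}{There is a good near-coloring whose hole $x$ forms a clique with its low neighbors.}

In a good near-coloring, take a longest path of low vertices starting at the hole, and slide the hole to its last vertex $x$. All low neighbors of $x$ lie on the path. There are at least three of them: $k \geq 3$ if $p = 0$, and at least $k-p-1 \geq p+2 \geq 3$ otherwise. So the edge from $x$ to the earliest of them closes a cycle that contains them all and has a chord. Now apply Lemma \ref{GallaiLemma}.

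\medskip
Let $K$ be this clique, let $S$ be the set of high neighbors of $x$, and put $s = |S|$, so that $|K| = k+1-s$. If $s \leq 1$, then $K \cup S$ is a clique on $k+1$ vertices, and $G = K_{k+1}$ by criticality. So suppose $2 \leq s \leq p+1$. In particular, there are at least two groups.

\step{3}{Every $a \in S$ is adjacent to every $z \in K - x$.}

Let $R$ be the group containing the color of $a$. We may assume that the color of $z$ is not in $R$. Otherwise, Step 1 gives $z' \in K - x$ with a color outside $R$, and sliding the hole once around the triangle $xzz'$ exchanges the colors of $z$ and $z'$.

Let $U$ be the set of vertices with colors in $R$. By Step 1 there is $y \in K \cap U$. The vertices $y$ and $a$ lie in the same component of the subgraph induced by their two colors, since otherwise exchanging these colors on the component of $a$ would free a color for $x$. So $G[U]$ has a path from $y$ to $a$.

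By Lemma \ref{MozhanLemma}, $a$ has exactly $|R|$ neighbors in $U \cup \{x\}$, and hence $|R| - 1$ in $U$. Now slide the hole to $z$. The set $U$ does not change, and $z$ is adjacent to $y$, so the new $G_R$ has a path from $z$ to $a$. By Lemma \ref{MozhanLemma} again, $a$ has $|R|$ neighbors in $U \cup \{z\}$. Hence $a$ is adjacent to $z$.

\step{4}{$G$ is $k$-colorable.}

The vertices of $K$ are low, so by Step 3 they have no neighbors outside $K \cup S$. Take a $k$-coloring of $G - (K \cup S)$. By Step 3, each vertex of $S$ has at most $k+p-|K| = p+s-1$ colored neighbors, so at least $t = k+1-p-s$ colors are available to it. Since $s \geq 2$ and $t \geq k-2p \geq 3$, we have $(s-2)(t-2) \geq 0$, and thus
\[st \geq 2(s+t-2) = 2(k-p-1) > k.\]
So some color is available to two vertices of $S$. As $S$ is independent, we can extend the coloring to $S$ using at most $s-1$ colors there. This leaves at least $k+1-s = |K|$ colors for $K$, and we obtain a $k$-coloring of $G$, a contradiction.
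\end{proof}

\begin{proof}[Proof of Main Theorem]
Suppose $\chi(G) = k+1$ exceeds all three terms. Let $G'$ be a vertex critical subgraph of $G$ with $\chi(G') = k+1$, and write $\Delta(G') = k+p$. The high vertices of $G'$ are independent by the Observation. Also $k \geq \frac23\Delta(G) + 1 \geq \frac23(k+p) + 1$, so $k \geq 2p+3$. By Theorem \ref{Critical}, $G' = K_{k+1}$, contrary to $\omega(G) \leq k$.
\end{proof}

\section{A matching construction}
We recall the graphs $F_{k+1}$ of \cite{Rabern}. For $k \geq 2$, take disjoint cliques $A$ and $B$ with $|A| = k-1$ and $|B| = k$, and two further vertices $u$ and $v$. Join both $u$ and $v$ to all of $A$, join $u$ to $\floor{k/2}$ vertices of $B$, and join $v$ to the rest of $B$. A $k$-coloring would give $u$ and $v$ the same color, leaving only $k-1$ colors for $B$. Every vertex other than the nonadjacent pair $u,v$ has degree $k$. Hence $F_{k+1}$ has
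\[\chi > k, \qquad \omega = \Delta_2 = k, \qquad \Delta = \ceil{3k/2} - 1.\]

Given an integer $D \geq 2$, put $k = \ceil{2D/3}$. Then $3k \leq 2D+2$, so $\Delta(F_{k+1}) \leq D$. The disjoint union of $F_{k+1}$ and the star $K_{1,D}$ has maximum degree $D$ and satisfies $\chi > \max\{\omega, \Delta_2, \ceil{2D/3}\}$. So the last term of the Main Theorem cannot be lowered for any $\Delta \geq 2$.

\begin{proof}[Proof of Theorem \ref{Threshold}]
Put $m = \ceil{1/\epsilon}$. The graph $F_{2m+1}$ has $\Delta_\epsilon = \floor{2m + \epsilon(m-1)} = 2m$ and $\chi > 2m = \omega$, so $t_\epsilon \geq 2m+1$.

Conversely, suppose $\Delta_\epsilon(G) \geq 2m+1$ and $\chi(G) = k+1 > \max\{\omega(G), \Delta_\epsilon(G)\}$. Let $G'$ be a vertex critical subgraph with $\chi(G') = k+1$, and write $\Delta(G') = k+p$. Its high vertices are independent, since $\Delta_2(G) \leq \Delta_\epsilon(G) \leq k$. An edge of $G'$ at a vertex of maximum degree shows that $\floor{k + \epsilon p} \leq \Delta_\epsilon(G) \leq k$. Hence $p \leq m-1$, and $k \geq 2m+1 \geq 2p+3$. By Theorem \ref{Critical}, $G' = K_{k+1}$, a contradiction.
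\end{proof}

\end{document}
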